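# Ordered face structures, towers of forests and many-to-one computads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zawadowski proved that ordered face structures classify the cells of many-to-one computads. We give a short, self-contained proof. We show that an ordered face structure is a tower of forests, and that a cell is a forest attached to its codomain. The classification follows by removing one vertex at a time on both sides.

## 1. Introduction

A computad is many-to-one if the codomain of every generator, or *indet*, is again an indet. Domains are unrestricted and may be identities. To describe all the cells of such computads, Zawadowski introduced ordered face structures and proved the following theorem [Z, §§13–15].

**Main Theorem.** *Every ordered face structure $S$ determines a many-to-one computad $S^*$ with a distinguished cell $id_S$, such that:*

1. *The indets of $S^*$ are the faces of $S$. The computad maps $X^*\to S^*$ are the local morphisms $X\to S$.*
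2. *Every $n$-cell $u$ of a many-to-one computad $P$ has a **description**: an ordered face structure $S$ of dimension at most $n$ (the **shape** of $u$) and a computad map $\tau:S^*\to P$ with $\tau(id_S)=u$. It is unique up to a unique isomorphism.*
3. *Domains, codomains and composites are described by the operations $\mathbf d^{(k)}$, $\mathbf c^{(k)}$ and $\otimes_k$ on shapes. The functor $(-)^*$ sends tensor squares to pushouts.*
4. *The cells of $S^*$ are the isomorphism classes of local morphisms $X\to S$. The cells of the terminal many-to-one computad are the isomorphism classes of ordered face structures, and its indets are the principal ones.*

The proof in [Z] rests on the theory of positive face structures [Z1]. It constructs stretchings, quotients, positive covers and tensors, checks the axioms for each, and obtains freeness by comparing the possible decompositions of a structure. Here we take only definitions from [Z], and meet the axioms in a single comparison. The operations in part 3 are then read off from the computads, so neither the axioms nor the $\omega$-category laws have to be checked for them.

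### Towers of forests

The $k$-faces of an ordered face structure are the edges of a forest $F_k$, whose vertices are the leaves of $F_{k+1}$. Every other $(k+1)$-face marks out a subtree of $F_k$. A loop marks out a single edge, and the order of loops is recorded by placing dots on that edge.

For example, take one point $s$, two loops $x,y$ at $s$, and 2-faces $a:1_s\Rightarrow x$, $b:1_s\Rightarrow y$. Then $F_0$ is the edge $s$, and $F_1$ has two vertices $a,b$ without inputs. The two ways to order the dots $x,y$ on $s$ give the two horizontal composites of $a$ and $b$.

### Earlier work

Towers are a forest version of the zoom complexes of Kock, Joyal, Batanin and Mascari [KJBM], and are close to Steiner's sequences of networks [S]. Those papers describe opetopes, the shapes of indets. The dots are the white dots of [KJBM], and do the work of the cuts in [Z].

Proposition 4.1 is a form of the theorem of Harnik, Makkai and Zawadowski that many-to-one cells form a free multicategory [HMZ]; see also Ho Thanh [HT]. We prove it directly, using an idea of universal cells that goes back to Makkai [M] and Henry [H]. Corollary 3.4 is in [Z], with a different proof.

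Leclerc [L] compares Zawadowski's positive opetopes with a poset definition, and Uemura [U] gives other axioms for opetopes. I know of no earlier proof of the Main Theorem apart from that in [Z].

### Content of the paper

Section 2 recalls the axioms. Section 3 identifies ordered face structures with towers, and Section 4, which uses only the vocabulary of forests, describes cells. Sections 5–8 prove the four parts of the theorem in turn. The Appendix recalls computads.

### Notation and conventions

We write $u\,;_k v$ for the composite defined when $c^{(k)}u=d^{(k)}v$. A cell is also regarded, through identities, as a cell of every higher dimension. Operations on faces extend to sets of faces by union, and we identify singletons with their elements.

## 2. Face structures

A *hypergraph* $S$ has disjoint finite sets $S_k$ of $k$-faces, almost all empty. A face $a\in S_{k+1}$ has a codomain $\gamma a\in S_k$ and a domain $\delta a$. The domain is either a non-empty subset of $S_k$ or an *empty face* $1_u$, with $u\in S_{k-1}$. The domain of a 1-face is a single 0-face.

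Put $\gamma 1_u=\delta 1_u=u$ and $\theta=\gamma\cup\delta$. A dot over $\delta$ or $\theta$ discards empty faces. A *loop at $x$* is a face with $\delta a=\gamma a=x$. We write $\dot\delta^{-\lambda}\alpha$ for the set of non-loops in $\dot\delta\alpha$, and
$$\iota(\alpha)=\gamma\dot\delta^{-\lambda}\alpha\cap\delta\dot\delta^{-\lambda}\alpha .$$

Let $<^+$ be the transitive closure of "$x\in\dot\delta a$ and $y=\gamma a$ for some non-loop $a$". Let $<^-$ be the transitive closure of "$\gamma a\in\dot\delta b$". The symbol $\perp$, suitably decorated, denotes comparability. Faces of equal dimension are *independent* if they are distinct and not $<^+$-comparable. For sets $A,B$ of possibly empty faces, $A\equiv_1B$ means $A\cup1_{\theta(A\cap S)}=B\cup1_{\theta(B\cap S)}$.

An *ordered face structure* is a hypergraph with $S_0\neq\emptyset$ and a relation $<^\sim$ on each $S_k$, subject to these axioms.

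* **Globularity.** If $\dim\alpha\ge2$, then $\gamma\gamma\alpha=\gamma\delta\alpha-\delta\dot\delta^{-\lambda}\alpha$ and $\delta\gamma\alpha\equiv_1\delta\delta\alpha-\gamma\dot\delta^{-\lambda}\alpha$.
* **Local discreteness.** Distinct faces in $\dot\delta a$ are independent.
* **Strictness.** Both $<^+$ and $<^\sim$ are strict orders, and $<^+$ is linear on $S_0$.
* **Disjointness.** If $a<^\sim b$, then $a<^-b$ and $a\not\perp^+b$. If $a<^-b$ and $\theta a\cap\theta b=\emptyset$, then $a<^\sim b$.
* **Pencil linearity.** If $a,b$ are independent and $\dot\theta a\cap\dot\theta b\ne\emptyset$, then $a\perp^\sim b$. If $a$ has an empty domain and $\gamma\gamma a\in\iota(b)$, then $a<^\sim b$ or $a<^+b$.
* **Loop-filling.** Every loop is the codomain of a non-loop.

A *local morphism* preserves dimension, $\gamma$ and $\delta$, and restricts to $<^\sim$-isomorphisms $\dot\delta a\to\dot\delta(fa)$. It is *monotone* if it preserves $<^\sim$ everywhere. Isomorphisms preserve and reflect $<^\sim$.

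Let $V_k$ be the set of $k$-faces that are not codomains of non-loops, and $R_k$ the set of $<^+$-maximal $k$-faces. The structure is *principal* if each $R_k$ has at most one element.

**Lemma 2.1.** *Items 1 and 2 hold in any hypergraph, and items 3 and 4 in any ordered face structure.*

1. *$a<^-b$ iff $\gamma a\le^+y$ for some $y\in\dot\delta b$. In that case $\gamma a\le^+\gamma b$.*
2. *With $A=\dot\delta^{-\lambda}\alpha$ and $E=\dot\theta\delta\alpha$, globularity at $\alpha$ is equivalent to the following two conditions.*
   * (G1) *$E-\dot\delta A=\gamma\gamma\alpha$ and $E-\gamma A=\dot\delta\gamma\alpha$.*
   * (G2) *If $b\in\dot\delta\alpha$ and $\delta b=1_u$, then $u\in\dot\theta\delta\gamma\alpha$. If $\gamma\alpha$ has an empty domain, such a $b$ exists.*
3. *$a\perp^\sim b$ iff $a,b$ are independent and $a\perp^-b$.*
4. *If $a<^-b<^-a$, then $a,b$ are loops at the same face.*

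*Proof.* Ad 1. Omit the intermediate loops from a chain witnessing $a<^-b$. The converse is immediate.

Ad 2. Loops and empty faces have equal domain and codomain. So (G1) is the part of globularity concerning non-empty faces, and (G2) spells out the rest of $\equiv_1$.

Ad 3. Use disjointness and pencil linearity. Faces related by $<^-$ cannot both have empty domains.

Ad 4. By 1 and strictness, $\gamma a=\gamma b$ lies in both domains. Strictness forbids this for a non-loop. $\Box$

## 3. Towers of forests

### Forests

A *forest* has finitely many edges and vertices. Each vertex has one output edge and a set of input edges; a vertex without inputs is a *stump*. An edge is the output of at most one vertex and an input of at most one. The relations input $<$ vertex $<$ output must generate a strict order. The elements above any given one then form a chain.

A *leaf* is an edge that is not an output, and a *root* is one that is not an input. A *tree* has exactly one root. A *subtree* is either a single edge, or a non-empty connected set of vertices with their incident edges. Its edges other than its root and leaves are *inner*. Following paths towards the root gives:

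> (F) The vertices of a subtree are those that lie below its root and below none of its leaves.

In particular, a subtree is determined by its root and leaves. To *contract* it is to replace it by one vertex; for a single edge this inserts a unary vertex. A *subdivision* inserts unary vertices, called *dots*, on edges. The resulting pieces of an edge $x$ lie *over* $x$.

### Towers

A *tower* consists of disjoint finite sets $S_k$, almost all empty, with the following data.

* A forest $F_k$ with edge set $S_k$, whose vertices are the leaves of $F_{k+1}$. The forest $F_0$ is a tree with unary vertices.
* A subdivision $\hat F_k$ of $F_k$, whose dots are the outputs of the stumps of $F_{k+1}$.

Thus the vertices of $\hat F_k$ are the minimal edges of $F_{k+1}$. There is one condition:

* For $a\in S_{k+1}$, the set $M(a)$ of minimal edges of $F_{k+1}$ that are $\le a$ is connected in $\hat F_k$.

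Regard $M(a)$ as a subtree of $\hat F_k$, with root $\hat\gamma a$. Erasing dots turns it into a subtree $T(a)$ of $F_k$. Define $\gamma a$ and $\dot\delta a$ to be the root and the leaves of $T(a)$. If there are no leaves, which forces $k\geq1$, put $\delta a=1_{\gamma\gamma a}$. Finally, put
$$a<^\sim b\quad\text{iff}\quad M(a)\cap M(b)=\emptyset\ \text{ and }\ \hat\gamma a<\hat\gamma b .$$
By (F), this holds iff $\hat\gamma a\le y$ for some leaf $y$ of $M(b)$.

**Proposition 3.1.** *These definitions make every tower an ordered face structure.*

*Proof.* We record three facts about $a\in S_{k+1}$.

(a) The vertices of $T(a)$ are the leaves of $F_{k+1}$ that are $\le a$. So $a$ is a loop iff there is no such leaf. If $a$ is itself a leaf, $T(a)$ is the vertex $a$ with its edges. Hence $<^+$ is the order of $F_k$ on edges.

(b) If $b\le^+a$, then $M(b)\subseteq M(a)$ and $T(b)\subseteq T(a)$. The faces $a,b$ are independent iff $M(a)\cap M(b)=\emptyset$.

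(c) A loop $l$ at an inner edge of $T(a)$ satisfies $l<^+a$. Indeed, all dots on that edge belong to the connected set $M(a)$. So $l,a$ are not independent, and (b) excludes $a\le^+l$.

*Local discreteness, strictness* and *loop-filling* follow from (a) and the second form of the definition of $<^\sim$.

*Disjointness.* If $a<^\sim b$, then $a,b$ are independent, and $a<^-b$ by Lemma 2.1.1. If $a<^-b$ and $\theta a\cap\theta b=\emptyset$, then $\gamma a<^+y$ for some $y\in\dot\delta b$. So $\hat\gamma a$ is below the leaf of $M(b)$ over $y$.

*Globularity.* Let $a=\gamma\alpha$ and $A=\dot\delta^{-\lambda}\alpha$. Every leaf of $F_{k+1}$ that is $\le a$ is $\le$ exactly one leaf of $T(\alpha)$, and the latter belongs to $A$. So the trees $T(b)$, $b\in A$, partition the vertices of $T(a)$. Contracting them gives a tree $\Delta$ with vertices $A$, root $\gamma a$ and leaves $\dot\delta a$. By (b) and (c):

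> $(*)$ If a loop $l\le^+\gamma\alpha$ is not $<^+$ any member of $A$, then $\gamma l$ is an edge of $\Delta$.

This applies to the loops in $\dot\delta\alpha$. Hence the edge set of $\Delta$ is $\dot\theta\delta\alpha$, and (G1) follows. Note also that $\gamma\alpha$ is a loop whenever $A=\emptyset$.

For (G2), let $b\in\dot\delta\alpha$ have an empty domain. Then $l=\gamma b$ is a loop, and is the output of a vertex of $T(b)\subseteq T(a)$. So $l\le^+\gamma a$, and $l$ is below no member of $\dot\delta a$. Applying $(*)$ to $a$ in place of $\alpha$ gives $\gamma\gamma b\in\dot\theta\delta a$. If $a$ has an empty domain, then $\Delta$ has no leaves, so it has a stump $b$.

*Pencil linearity.* If $x\in\dot\theta a\cap\dot\theta b$, then $\hat\gamma a$ and $\hat\gamma b$ are both $\geq$ the lowest piece of $x$, so they are comparable. This proves the first clause.

For the second, let $a$ have an empty domain and let $\gamma\gamma a\in\iota(b)$. Then $\gamma a$ is a loop at an inner edge of $T(\gamma b)$, so $\gamma a<^+\gamma b$ by (c). Hence $\hat\gamma a<\hat\gamma b$. This excludes $b\le^+a$, and gives $a<^\sim b$ if $a,b$ are independent. $\Box$

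**Theorem 3.2.** *Every ordered face structure comes from exactly one tower.*

*Proof.* A tower is recovered from its face structure: the leaves of $F_k$ form $V_k$, the incidences are given by $\gamma$ and $\delta$, and the dots on an edge are ordered by $<^\sim$. For existence, let $S$ be an ordered face structure.

*Step 1: independent faces form a forest.* Let $A\subseteq S_{k+1}$ be pairwise independent. Distinct non-loops $a,b\in A$ have distinct codomains and disjoint $\dot\delta$. Otherwise pencil linearity gives, say, $a<^\sim b$, so $\gamma a\le^+y\in\dot\delta b$. Now $\gamma a=\gamma b$ contradicts strictness, while $x\in\dot\delta a\cap\dot\delta b$ gives $x<^+y$, contradicting local discreteness.

So the non-loops of $A$ are the vertices of a forest with edge set $S_k$. The loops of $A$ at $x$ are linearly ordered by $<^\sim$. Insert them in that order as dots on $x$, and call the result $\Gamma(A)$. If a vertex $a$ is below a vertex $b$ in $\Gamma(A)$, then $a<^\sim b$. For adjacent vertices this follows from Lemma 2.1.3–4, and in general from transitivity.

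Let $D(\alpha)$ be the part of $\Gamma(\dot\delta\alpha)$ over $\dot\theta\delta\alpha$. By (G1), it is a tree with root over $\gamma\gamma\alpha$ and one leaf over each element of $\dot\delta\gamma\alpha$. In particular, if $\delta\alpha=1_u$, then $\gamma\alpha$ is a loop at $u$.

*Step 2: the forests $F_k$.* The faces in $V_{k+1}$ are pairwise independent, and are non-loops by loop-filling. Put $F_k=\Gamma(V_{k+1})$. We claim that for each $a\in S_{k+1}$ there is a subtree $T(a)$ of $F_k$ with root $\gamma a$ and leaves $\dot\delta a$.

This is clear for $a\in V_{k+1}$. Otherwise $a=\gamma\alpha$ for a non-loop $\alpha$. By induction on $<^+$, the trees $T(b)$, $b\in\dot\delta\alpha$, exist. Grafting them together along $D(\alpha)$, starting at its root, gives $T(a)$. By (F), the result does not depend on $\alpha$. Induction now shows:

* (i) $b\le^+a$ implies $T(b)\subseteq T(a)$;
* (ii) the vertices of $T(a)$ are the $v\in V_{k+1}$ with $v\le^+a$;
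* (iii) $x$ is inner in $T(a)$ iff $x\in\iota(\alpha)$ for some $\alpha$ with $\gamma\alpha\le^+a$.

The tree $T(a)$ has a vertex iff $a$ is a non-loop. Hence $<^+$ is the order of $F_k$, and the leaves of $F_k$ form $V_k$. By strictness, $F_0$ is a tree.

*Step 3: the dots.* The minimal $(k+1)$-faces are those in $V_{k+1}$ together with the outputs of the stumps of $F_{k+1}$, which are loops. Applying $\Gamma$ to them gives a subdivision $\hat F_k$ of $F_k$.

By (i) and (ii), $M(a)$ consists of all vertices of $T(a)$ and some dots on its edges. To prove it connected, take a dot $l$ on an edge $x$ of $T(a)$, with $m<l<m'$ for some $m,m'\in M(a)$. We must show that $l\le^+a$.

Suppose $x\in\dot\theta a$. If $l<^\sim a$ then $m<^\sim a$, and if $a<^\sim l$ then $a<^\sim m'$. Both are impossible, since $m,m'\le^+a$. Pencil linearity and the minimality of $l$ give $l\le^+a$.

Suppose $x$ is inner. By (iii), $x\in\iota(\alpha)$ with $\gamma\alpha\le^+a$. Write $l=\gamma\beta$ with $\delta\beta=1_x$. Pencil linearity gives $\beta<^\sim\alpha$ or $\beta<^+\alpha$. By Lemma 2.1.1 or (i), respectively, $l\le^+\gamma\alpha\le^+a$.

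*Step 4: the order.* We have a tower inducing the given $\gamma$ and $\delta$. Let $\prec$ be the lower order it induces. By Proposition 3.1 and Lemma 2.1.3, $\prec$ and $<^\sim$ have the same comparable pairs.

Suppose $a\prec b$ and $b<^\sim a$. Then $a,b$ are loops at one face. Choose dots $m\in M(a)$ and $m'\in M(b)$, so that $m<^\sim m'$. The independent loops $a,m'$ are $<^\sim$-comparable. But $m'<^\sim a$ gives $m<^\sim a$, and $a<^\sim m'$ gives $b<^\sim m'$. Both are impossible, so the orders agree. $\Box$

### Order

**Lemma 3.3.** *Let $a\le^+a'$ and $b\le^+b'$, with $a',b'$ independent. Then $a<^\sim b$ iff $a<^-b$ and $a'<^\sim b'$.*

*Proof.* Suppose $a<^\sim b$. The edges $\hat\gamma a'$ and $\hat\gamma b'$ are both $\ge\hat\gamma a$, so they are comparable. If $\hat\gamma b'\le\hat\gamma a'$, the top vertex of $M(b)$ lies between $\hat\gamma a$ and $\hat\gamma a'$. It then belongs to $M(a')$, contradicting independence. Thus $a'<^\sim b'$.

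Conversely, $a,b$ are independent, so $a<^-b$ gives $a\perp^\sim b$. By the first part, $b<^\sim a$ would give $b'<^\sim a'$. $\Box$

**Corollary 3.4.** *A local morphism that preserves $<^\sim$ on every $R_k$ is monotone. Hence, on a given hypergraph, $<^\sim$ is determined by its restrictions to the sets $\dot\delta a$ and $R_k$.*

*Proof.* A local morphism $f$ preserves $\le^+$ and $<^-$. If $a<^\sim b$, choose distinct $a'\ge^+a$ and $b'\ge^+b$ that are both roots, or both inputs of one vertex. Lemma 3.3 gives $a'<^\sim b'$, so $fa'<^\sim fb'$. The same lemma gives $fa<^\sim fb$. $\Box$

## 4. Cells as forests

Fix a many-to-one computad $P$, with $n$-indets $|P|_n$. A labelling $\ell:X\to|P|_n$ gives a free extension $P_{<n}[X]$ in which $x$ is parallel to $\ell x$. A *linear lift* of an $n$-cell $u$ is such a labelling together with an $n$-cell $\tilde u$ of $P_{<n}[X]$ that maps to $u$, and in which each $x\in X$ occurs exactly once. Consider the statement

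> $(L_n)$ Every $n$-cell has a linear lift, unique up to a unique bijection.

It is trivial for $n=0$. Assuming $(L_n)$, write $\langle u\rangle$ for $X$, the set of *occurrences* in $u$.

Let $C$ be an $n$-category extending $P_{<n}$, and let $w_x\in C_n$ be parallel to $\ell x$. Write $u[w_x]$ for the image of $\tilde u$ under $x\mapsto w_x$. Composing or substituting linear lifts with disjoint sets of occurrences produces linear lifts. Therefore, for $k<n$,
$$\langle u;_kv\rangle=\langle u\rangle+\langle v\rangle,\qquad (u;_kv)[w_x]=u[w_x]\,;_k\,v[w_x],\tag{1}$$
and, when the $w_x$ are cells of $P$,
$$\langle u[w_x]\rangle=\coprod_x\langle w_x\rangle,\qquad u[w_x][z_y]=u\big[w_x[z_y]\big].\tag{2}$$
These identifications of occurrences are mutually compatible, because the bijection in $(L_n)$ is unique.

We may also substitute $(n+1)$-cells, since they form the top cells of an $n$-category once dimension $n$ is omitted. Domain, codomain, identities and $;_n$ preserve the lower compositions, so they commute with substitution. In particular,
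$$u[\sigma_x;_n\tau_x]=u[\sigma_x]\,;_n\,u[\tau_x].\tag{3}$$

A *$P$-forest* of dimension $n+1$ has edges labelled by $n$-indets and vertices labelled by $(n+1)$-indets. At a vertex labelled $a$, the output is labelled $ca$, and the inputs are identified with $\langle da\rangle$, respecting labels.

Define a cell $\partial x$ for each edge $x$. For a leaf, $\partial x=\ell x$. For the output of a vertex labelled $a$, with inputs $y$, put $\partial x=(da)[\partial y]$.

**Proposition 4.1.** *For every $n$, $(L_n)$ holds. The $(n+1)$-cells of $P$ are the isomorphism classes of pairs $(v,G)$, where $v$ is an $n$-cell and $G$ is a $P$-forest whose roots are identified with $\langle v\rangle$, respecting labels. Moreover:*

1. *The codomain is $v$ and the domain is $v[\partial x]$. The occurrences of the cell are the vertices of $G$, and those of its domain are the leaves.*
2. *Composition $;_n$ grafts the first forest on the leaves of the second. For $k<n$, composition $;_k$ composes the codomains and takes the disjoint union of the forests. Identities have no vertices, and indets are the one-vertex trees over an indet.*
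3. *Computad maps act by relabelling.*
4. *Substitution of $(n+1)$-cells $w_p$ for the occurrences $p$ keeps $v$ and replaces each vertex $p$ by the tree of $w_p$.*

*Proof.* Assume $(L_n)$. Use the formulas in 1 and 2 to define an $(n+1)$-category $K$ extending $P_{\le n}$. By (2), the occurrences of the domain are the leaves, so grafting makes sense. By (1) and (2), composites have the required domains. Each category law holds because its two sides have the same codomain and the same forest. The one-vertex tree labelled $a$ has domain $da$, so freeness gives a functor $\Phi:P_{\le n+1}\to K$.

In the other direction, put $\varepsilon_x=1_{\ell x}$ for a leaf $x$, and
$$\varepsilon_x=(da)[\varepsilon_y]\,;_n\,a\tag{4}$$
for the output of a vertex labelled $a$. Thus $\varepsilon_x:\partial x\to\ell x$. Define $\Psi(v,G)=v[\varepsilon_x]$. This preserves domains, codomains and identities, and by (1) it preserves $;_k$ for $k<n$.

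If $G$ is grafted on $G'$, induction on the edges $x$ of $G'$, using (2) and (3), shows that the new value of $\varepsilon_x$ is
$$(\partial x)[\varepsilon_y]\,;_n\,\varepsilon_x .$$
Here $\partial x$ and $\varepsilon_x$ are computed in $G'$, and the $\varepsilon_y$ in $G$. Substituting these values at the roots and using (2) and (3) again shows that $\Psi$ preserves $;_n$.

Now $\Psi\Phi$ is a functor fixing the indets, so it is the identity. Formula (4), evaluated in $K$, rebuilds the tree below $x$, so $\Phi\Psi$ is the identity too.

This description applies equally to every $P_{\le n}[X]$. A linear lift of $(v,G)$ is therefore a bijective relabelling of its vertices. An automorphism of $(v,G)$ fixes the roots, and then successively everything below them. This proves $(L_{n+1})$ and completes 1.

Ad 3. Computad maps preserve linear lifts. Relabelling preserves compositions and agrees with the given map on indets.

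Ad 4. Apply the substitution to formula (4) for the linear lift, and use 2. $\Box$

Let $n\ge1$, and let $u=(v,G)$ be an $(n+1)$-cell. Choose a vertex $p$, labelled $e$, whose output $x$ is a root. Let $v'$ result from substituting $de$ for the occurrence $x$ in $v$. Deleting $p$ and $x$ gives a cell $u'=(v',G-p)$.

The forest of $v'$ is that of $v$, with the vertex $x$ replaced by a copy $U$ of the tree of $de$. Call $(u',U,e)$ the *reduct* of $u$ at $p$. Computad maps preserve reducts.

**Lemma 4.2.** *We have $du'=du$, and $u$ is determined by its reduct.*

*Proof.* The equality is (2). To recover $v$, contract $U$ to a vertex labelled $ce$. To recover $G$, attach a vertex labelled $e$ to the roots corresponding to the vertices of $U$. In both cases the identification of inputs comes from the unique isomorphism between $U$ and the tree of $de$. $\Box$

## 5. The computad $S^*$

Let $S$ be an ordered face structure. An *$S$-forest* has edges labelled in some $S_k$ and vertices labelled in $S_{k+1}$. At a vertex $p$ with label $\bar p$, the output is labelled $\gamma\bar p$, and the inputs are labelled bijectively by $\dot\delta\bar p$. Thus $p<q$ implies $\bar p<^-\bar q$.

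Call the forest *monotone* if its roots have pairwise independent labels and $p<q$ implies $\bar p<^\sim\bar q$. Each tree $D(\alpha)$ is monotone, when its edges are labelled by the faces they lie over.

**Lemma 5.1.**

1. *In a monotone forest, distinct vertices have distinct labels, and $p<q$ iff $\bar p<^\sim\bar q$. The forest is determined by the labels of its roots and vertices.*
2. *Replacing a vertex labelled $\gamma\alpha$ by $D(\alpha)$ preserves monotonicity.*

*Proof.* Ad 1. Incomparable vertices $p,q$ lie below distinct roots, or below distinct inputs of one vertex. Those edges have independent labels. Since $<^+$ is the order of a forest, $\gamma\bar p$ and $\gamma\bar q$ are independent too. Hence $\bar p\ne\bar q$ and $\bar p\not\perp^-\bar q$, which proves the first sentence.

The output of $p$ is the input labelled $\gamma\bar p$ of the least vertex above $p$. If there is no such vertex, it is the root labelled $\gamma\bar p$. This determines the forest.

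Ad 2. Only pairs consisting of a new and an old vertex need checking. The new label is $\le^+\gamma\alpha$, so Lemma 3.3 applies. $\Box$

**Proposition 5.2.** *There is a many-to-one computad $S^*$ whose indets are the faces of $S$, with $ca=\gamma a$, with $da=\delta a$ in dimension 1, and with $d\alpha=(\gamma\gamma\alpha,D(\alpha))$ in higher dimensions. The computad maps $X^*\to S^*$ are the local morphisms $X\to S$.*

*Proof.* Suppose $S^*$ has been constructed up to the dimension of $\gamma\alpha$. The occurrences of each $da$ are labelled bijectively by $\dot\delta a$, so $S^*$-forests are just $S$-forests. We must check that the cell $d\alpha$ is parallel to $\gamma\alpha$.

Their codomains agree. For $\dim\alpha=2$, the domain of $d\alpha$ is the leaf $\delta\gamma\alpha$. In higher dimensions, apply Lemma 4.2 repeatedly to $d\alpha$. The forest of $dd\alpha$ arises from the single vertex $\gamma\gamma\alpha$ by replacements as in Lemma 5.1.2, so it is monotone. Its root is $\gamma\gamma\gamma\alpha$. Its vertices are the leaves of $D(\alpha)$, labelled by $\dot\delta\gamma\alpha$. By Lemma 5.1.1 it is $D(\gamma\alpha)$, as required.

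A dimension-preserving map $f$ of faces defines a computad map iff it preserves $\gamma$, preserves domains of 1-faces, and relabels each $D(\alpha)$ as $D(f\alpha)$. By Lemma 5.1.1, this holds iff $f$ is local. $\Box$

This proves part 1 of the Main Theorem.

To define $id_S$, note that the sets $M(a)$, $a\in R_{k+1}$, partition the vertices of $\hat F_k$. Contracting them gives a monotone forest $G_k$ with roots $R_k$ and vertices $R_{k+1}$. Let $s_0$ be the root of $F_0$, and put
$$s_{k+1}=(s_k,G_k).$$
For $k\ge\dim S$, the cell $s_{k+1}$ is the identity on $s_k$. We set $id_S=s_n$ for $n\ge\dim S$. Thus $c^{(k)}id_S=s_k$. If $\dim S\le n+1$, then $G_n=F_n$.

## 6. A description of the cells

**Lemma 6.1.** *Let $n\ge1$.*

1. *Let $\dim S=n+1$, and let $\alpha\in S_{n+1}$ have $\gamma\alpha\in R_n$. Then $S'=S-\{\alpha,\gamma\alpha\}$ is an ordered face structure. The reduct of $id_S$ at $\alpha$ is $(id_{S'},U,\alpha)$, for a subtree $U$ of $G_{n-1}(S')$.*
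2. *Every ordered face structure $S'$ of dimension at most $n+1$, with a subtree $U$ of $G_{n-1}(S')$, arises in this way from exactly one extension $(S,\alpha)$.*

*Proof.* Ad 1. Put $a=\gamma\alpha$. Delete the edge $\alpha$ from $F_{n+1}$, and the vertex $\alpha$ and edge $a$ from $F_n$. If $\alpha$ is a stump, also erase the dot $a$. This leaves a tower in which the remaining faces have their old domains, codomains and order.

The forests $G_k$, $k<n-1$, are unchanged. The forest $G_{n-1}(S)$ comes from $G_{n-1}(S')$ by contracting a subtree $U$ to the vertex $a$. Namely, $U$ has vertex set $\dot\delta\alpha$, or is the edge that carried the dot $a$. Lemma 5.1.1 gives $U=D(\alpha)$, which identifies the reduct.

Ad 2. We must add to $F_n$ a vertex $\alpha$ with a new output $a$, whose inputs are the vertices of $U$. If $U$ is a single edge, it is an edge of $\hat F_{n-1}$ inner to no $M(b)$, and we must put the dot $a$ there.

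The old sets $M(b)$ stay connected. The set $M(a)$ is either the new dot, or the union of the $M(b)$ over the vertices $b$ of $U$, which is connected because $U$ is. So the result is a tower. $\Box$

**Theorem 6.2.** *Every cell of a many-to-one computad has a description, unique up to a unique isomorphism.*

*Proof.* Cells of dimension at most 1 are paths, and towers of dimension at most 1 are linear graphs, so this case is clear. Let $u=(v,G)$ be an $(n+1)$-cell, $n\ge1$. We use induction on $n$ and then on the number of vertices of $G$.

If $G$ has no vertices, the descriptions of $u$ are those of $v$. Otherwise choose a vertex $p$ whose output is a root, and let $(u',U,e)$ be the reduct at $p$.

*Existence.* Let $(S',\tau')$ describe $u'$. Then $\tau'$ identifies $G_{n-1}(S')$ with the forest of $cu'$. Thus $U$ determines a subtree of $G_{n-1}(S')$, and Lemma 6.1 gives an extension $(S,\alpha)$.

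The computad $S^*$ arises from $S'^*$ by adjoining an indet $\gamma\alpha$ parallel to $d\alpha$, and then $\alpha$. Since $\tau'(d\alpha)=de$ is parallel to $ce$, the assignments
$$\gamma\alpha\mapsto ce,\qquad\alpha\mapsto e$$
extend $\tau'$ to a computad map $\tau$. The cells $\tau(id_S)$ and $u$ have the same reduct, so they are equal.

*Uniqueness.* Any description $(S,\tau)$ of $u$ identifies $F_n$ with $G$ in a unique way. Let $\alpha$ correspond to $p$. Since $\tau$ preserves reducts, its restriction to $S'$ describes $u'$, and $(S,\tau)$ is the extension just constructed. An isomorphism of descriptions must respect $\alpha$ and $\gamma\alpha$, so it is determined by its restriction to $S'$. The inductive hypothesis finishes the proof. $\Box$

## 7. Domains, codomains and tensors

We now compute the shapes of domains, codomains and composites. Theorem 6.2 already guarantees that they are ordered face structures. The formulas obtained are those defining $\mathbf d^{(k)}$, $\mathbf c^{(k)}$ and $\otimes_k$ in [Z, §§8–9].

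**Proposition 7.1.** *The cell $d^{(k)}id_S$ is described by the inclusion of $\mathbf d^{(k)}S=S_{<k}\cup V_k$, with the restricted order.*

*Proof.* Let $\dim S=n+1$. Removing all top faces as in Lemma 6.1 leaves $\mathbf d^{(n)}S$, and does not change the domain, by Lemma 4.2. The case $n=0$ is clear. Now iterate. $\Box$

Consequently, if $(S,\tau)$ describes $u$, then for every $l$:

> $(\dagger)$ $\tau$ identifies $F_l$ with the forest of $d^{(l+1)}u$, and $G_l$ with the forest of $c^{(l+1)}u$.

The first forest determines $S_l$ and the values of $\tau$ on it. By Lemma 5.1.1, the second determines $R_{l+1}$ with its order.

**Proposition 7.2.** *The cell $c^{(k)}id_S$ has a description $\nu:\mathbf c^{(k)}S\to S$ with the following faces:*

* *in dimension $k$, the set $R_k$;*
* *in dimension $k-1$, the pieces into which each $x\in S_{k-1}-\iota(S_{k+1})$ is cut by the loops of $R_k$ at $x$;*
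* *in lower dimensions, all faces of $S$.*

*The incidences of the $k$-faces are those in $G_{k-1}$. The other incidences and the order $<^\sim$ are inherited along $\nu$.*

*Proof.* Let $(C,\nu)$ be the description. By $(\dagger)$, $C_k=R_k$, $F_{k-1}(C)=G_{k-1}(S)$, and $F_l(C)=F_l(S)$ for $l<k-1$. By (iii) in the proof of Theorem 3.2, the edges of $G_{k-1}$ are the stated pieces.

Also by $(\dagger)$, $\nu$ identifies the ordered sets $R_l$ for $l\le k$. So it is monotone, by Corollary 3.4, and reflects $<^\sim$ in dimension $k$. In lower dimensions it reflects $<^-$, by Lemma 2.1.1, and it reflects independence. By Lemma 2.1.3 it reflects $\perp^\sim$, and hence $<^\sim$. $\Box$

Suppose $C=\mathbf c^{(k)}S=\mathbf d^{(k)}T$. Let $Q$ be the pushout of $S^*\leftarrow C^*\to T^*$, and put $q=id_S\,;_k\,id_T$ in $Q$. Write $(S\otimes_kT,\rho)$ for the description of $q$.

**Proposition 7.3.** *The map $\rho$ is an isomorphism. Thus $S\otimes_kT$ is the pushout of $S\leftarrow C\to T$, on faces and with respect to local morphisms. Both maps into it are monotone. Its order is determined by the orders on domains and by the following orders on $R_l(S\otimes_kT)$:*

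* *$R_l(T)$, for $l\le k$;*
* *the disjoint sum $R_l(S)+R_l(T)$, for $l>k+1$;*
* *for $l=k+1$, that sum with the additional relations $a<^\sim b$ for $a\in S$, $b\in T$ and $a<^-b$.*

*Proof.* By Proposition 4.1, the forest of $d^{(l+1)}q$ is $F_l(S)$ for $l<k$, and $F_l(S)+F_l(T)$ for $l>k$. For $l=k$, it is $F_k(S)$ grafted on $F_k(T)$ along $C_k$. In every case its edges are labelled bijectively by the pushout $|Q|_l$ of $S_l\leftarrow C_l\to T_l$. By $(\dagger)$, $\rho$ is bijective on indets, so it is an isomorphism.

Likewise, $c^{(l)}q=c^{(l)}id_T$ for $l\le k$. The forest of $c^{(l)}q$ is a grafting for $l=k+1$, and a disjoint union for $l>k+1$. With Lemma 2.1.3, this gives the stated orders.

By Corollary 3.4, these determine $<^\sim$, and the map from $T$ is monotone. The map from $S$ preserves the order on $R_l(S)$ for $l>k$ by the formulas. For $l\le k$ it does so because $R_l(S)=R_l(C)$ and the map from $C$ factors monotonically through $T$. So it too is monotone. $\Box$

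Now let $(S,\tau)$ and $(T,\sigma)$ describe cells $u$ and $v$. The restrictions of $\tau$ along $\mathbf d^{(k)}S\to S$ and $\mathbf c^{(k)}S\to S$ describe $d^{(k)}u$ and $c^{(k)}u$. If $c^{(k)}u=d^{(k)}v$, uniqueness of descriptions identifies $\mathbf c^{(k)}S$ with $\mathbf d^{(k)}T$, compatibly with $\tau$ and $\sigma$. Then $(S\otimes_kT,[\tau,\sigma])$ describes $u;_kv$. This proves part 3 of the Main Theorem.

## 8. The terminal many-to-one computad

**Proposition 8.1.** *Part 4 of the Main Theorem holds. Ordered face structures have no non-trivial automorphisms, and*
$$P_n\;\cong\;\coprod_{S,\ \dim S\le n}\mathrm{Comp}(S^*,P),$$
*where $S$ runs over isomorphism classes.*

*Proof.* The assertion about cells of $S^*$ combines Proposition 5.2 and Theorem 6.2. It shows that $S^*$ is the $\omega$-category so denoted in [Z].

Each $S^*$ has exactly one map to the terminal computad. Theorem 6.2 therefore identifies the cells of that computad with shapes, and shows that shapes have no non-trivial automorphisms. The displayed bijection follows.

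By $(\dagger)$, $R_l$ is the set of occurrences in $c^{(l)}u$. If $u$ is an indet, so are all its iterated codomains, and its shape is principal. Conversely, suppose the shape is principal of dimension $n$. Then $R_0,\dots,R_n$ are singletons. By induction on $l\le n$, each $c^{(l)}u$ is an indet, since for $l>0$ it is a one-vertex tree over an indet. $\Box$

We end with the factorization of $\omega$-functors stated in the last proposition of [Z].

**Corollary 8.2.** *Let $f:S^*\to P$ be any $\omega$-functor, and let $(T,\tau)$ describe $f(id_S)$. There is a unique $\omega$-functor $g:S^*\to T^*$ with $\tau g=f$ and $g(id_S)=id_T$.*

*Proof.* Computad maps preserve shapes. Hence they reflect identities and, by Proposition 7.3, lift factorizations uniquely. We show by induction on the number of faces that every cell $q$ over $f(id_S)$ determines a unique lift $g$ with $g(id_S)=q$. For a point this is clear.

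Otherwise remove $\alpha,\gamma\alpha$ as in Lemma 6.1, or remove the last arrow if $S$ is a path. Then
$$id_S=id_{S'}\,;_n\,W(\alpha),$$
where $W$ is an expression for $s_n$ as a composite of indets and identities, with $\alpha$ put in place of $\gamma\alpha$. Its other entries come from $S'^*$.

The image of this factorization under $f$ lifts uniquely to $q=q';_nW'(\alpha')$. Let $g'$ be the lift on $S'^*$ determined by $q'$. The factorizations $W'(d\alpha')$ and $g'(W(d\alpha))$ of $cq'$ lie over the same factorization, so they agree term by term. Thus $\alpha\mapsto\alpha'$, $\gamma\alpha\mapsto c\alpha'$ extends $g'$ as required, and every choice was forced. $\Box$

## Appendix: many-to-one computads

Let $B$ be an $(n-1)$-category, and $I$ a set whose elements are assigned parallel pairs of $(n-1)$-cells. The *free extension* $B[I]$ is the $n$-category with truncation $B$ and the following property. A functor out of $B[I]$ is a functor out of $B$, together with a choice of an $n$-cell with the appropriate boundary for each element of $I$. It exists, and each of its $n$-cells is a composite of elements of $I$ and identities [HMZ, §1]. For $n=0$ it is the set $I$.

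The number of times $x\in I$ occurs in a cell is well defined. Indeed, $B[I]$ maps to the $n$-category whose top cells are triples $(p,q,m)$, with $p,q$ parallel and $m\in\mathbb N$, and in which every composition adds the numbers $m$. Send $x$ to a triple with $m=1$, and the other indets to triples with $m=0$.

A *many-to-one computad* is a strict $\omega$-category with $P_{\le n}=P_{<n}[\,|P|_n]$ for all $n$, in which the codomain of each indet of positive dimension is an indet. *Computad maps* are the $\omega$-functors preserving indets.

Three facts follow by induction on dimension. A computad map bijective on indets is an isomorphism. Pushouts are formed by taking pushouts of the sets of indets. The terminal many-to-one computad has one 0-cell, and one $(n+1)$-indet for each parallel pair consisting of an $n$-cell and an $n$-indet.
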